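\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{THEOREM}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\af}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\mub}{\bar\mu}
\newcommand{\mut}{\tilde\mu}
\newcommand{\muh}{\hat\mu}
\newcommand{\tr}{\operatorname{tr}}

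\begin{document}
\title[Vanishing viscosity for analytic potentials]
{Existence of the vanishing viscosity limit for analytic potentials
on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jauslin, Kreiss and Moser asked whether the periodic solutions of the viscous
Hamilton-Jacobi equation converge as the viscosity $\ep$ vanishes. We prove
that they do for every real analytic, time independent potential on the circle,
with the optimal rate $\ep|\log\ep|$ and with no assumption on the Aubry set.
Analyticity cannot be weakened to Gevrey regularity.
\end{abstract}
\maketitle

\section{Introduction}
Let $\T=\R/\Z$, let $V:\T\to\R$ be a $C^2$ potential, $P\in\R$, and
\[H(x,p)=\frac12(p+P)^2+V(x).\]
Exactly one constant $c(0)$ allows periodic viscosity solutions of
\begin{equation}\label{HJ}
H(x,\phi')=c(0),
\end{equation}
and when $V$ has several maxima these solutions may form a continuum, even
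modulo constants. For $\ep>0$ the equation
\begin{equation}\label{HJB}
\ep\phi''+H(x,\phi')=c(\ep),\qquad \phi(0)=0,
\end{equation}
determines both the constant $c(\ep)$ and a periodic solution $\phi_\ep$. The
function $v=-(\phi_\ep'+P)$ is the steady periodic solution with mean $-P$ of
the forced Burgers equation $vv'-\ep v''=-V'$. The limit points of $\phi_\ep$
as $\ep\to0$ are forward viscosity solutions of \eqref{HJ}, that is, viscosity
solutions of $-H=-c(0)$.

Jauslin, Kreiss and Moser \cite{JKM} asked whether the whole family converges;
see \cite{LTY} for the history of the problem. They proved that it does if the
maxima of $V$ are nondegenerate and only one of them has the least curvature.
This was extended to higher dimensions and to time periodic Hamiltonians
(\cite{Be}, \cite{A}, \cite{AIPS}, \cite{GS}), and degenerate maxima were
studied in \cite{Y}. In these works a unique limit is obtained when the first
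correction to $c(0)$ singles out one piece of the Aubry set. Liu, Tran and Yu
\cite{LTY} recently showed that convergence can fail in the presence of a tie,
for potentials on the circle of any finite smoothness. See \cite{MNT} for
related results with a discount term.

We show that for real analytic $V$ the answer is always affirmative, whatever
the degeneracies and ties among the maxima. We also obtain the sharp rate of
convergence, which answers for these potentials a question raised in
\cite{LTY}.

Our starting point is the idea of Guerra and S\'anchez-Morgado \cite{GS}, which
goes back to \cite{AIPS}: every limit has, relative to a subsolution, a local
maximum on the Aubry set, and $c(\ep)$ can be computed in a neighborhood of
that maximum. We use it to determine $c(\ep)$ up to an exponentially small
error (section \ref{sec:local}). The ties that survive are decided by
tunneling terms, and we have to show that no combination of such terms
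oscillates as $\ep\to0$. For this we take $\ep$ complex. Close to the imaginary
axis the tunneling terms are much larger than the errors of the local
expansions, so they can be compared with each other, and the
Phragm\'en-Lindel\"of principle carries the comparison back to real $\ep$.

This way of excluding oscillations is borrowed from Ilyashenko's work on limit
cycles \cite{I}. Br\'emont \cite{Br} deduced the convergence of Gibbs measures
at zero temperature, for locally constant potentials, from a non-oscillation
property. The local analysis uses the method of Ramis and Sibuya at turning
points, in the spirit of \cite{FS}. Tunneling between wells was analyzed in
\cite{HeS}, and expansions beyond all orders for particular classes of analytic
operators in \cite{DDP}, \cite{Ge}. We need no resurgence or Borel
summability, and $V$ only has to be analytic near the real axis.

\section{Preliminaries and statement of main result}\label{sec:prelim}
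If $V$ is constant then $\phi_\ep=0$, so we assume that it is not. Put
\[U=2(\max V-V),\quad S=\int_0^1\sqrt U,\quad k=\frac1{2\ep},\quad
E(k)=2k^2(\max V-c(\ep)).\]
The zeros of $U$ will be called {\em wells}. For $|P|<S$ they form the
projected Aubry set. The Hopf-Cole transform $\psi=\exp k(\phi_\ep+Px)$
satisfies, with $E=E(k)$,
\begin{equation}\label{lin}
\psi''=(k^2U-E)\psi,
\end{equation}
together with $\psi(0)=1$ and $\psi(x+1)=e^{kP}\psi(x)$. The periodic function
$y=\psi'/\psi=k(\phi_\ep'+P)$ solves the Riccati equation
\begin{equation}\label{ric}
y'+y^2=k^2U-E.
\end{equation}
Thus $E(k)$ is the principal eigenvalue of $-(d/dx+kP)^2+k^2U$ on $\T$. Since
it is simple, $E(k)$ and $\phi_\ep\in C^1(\T)$ depend continuously on $k$ and
on $U\in C(\T)$. The adjoint operator provides a positive solution $\psi_*$ of
\eqref{lin} with $\psi_*(0)=1$ and $\psi_*(x+1)=e^{-kP}\psi_*(x)$. The
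projected {\em stochastic Mather measure} is
\[dm_\ep=\psi\psi_*\,dx\Big/\int_0^1\psi\psi_*,\]
the invariant probability of the optimal diffusion
$dX=(\phi_\ep'(X)+P)dt+\sqrt{2\ep}\,dW$.

We shall prove the following.
\begin{main}
Let $V:\T\to\R$ be real analytic and $P\in\R$. There are a forward viscosity
solution $\phi_0$ of \eqref{HJ} and a constant $C$ such that
\[\|\phi_\ep-\phi_0\|_{L^\infty}\le\|\phi_\ep'-\phi_0'\|_{L^1}
\le C\ep|\log\ep|,\qquad 0<\ep\le\tfrac14.\]
If $|P|<S$, the measures $m_\ep$ also converge weakly as $\ep\to0$.
\end{main}
For $P=0$ the last assertion says that the ground state of
$-h^2d^2/dx^2+U$ has a unique semiclassical measure. Both the rate and the
regularity assumption are sharp in the following sense.
\begin{proposition}\label{sharp}
Let $P=0$.
\begin{itemize}
\item[(a)] For $V=-\frac12\sin^4\pi x$ and any small $d>0$,
$\phi_\ep(d)-\phi_0(d)=-\frac23\ep|\log\ep|+O(\ep)$.
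\item[(b)] There is a potential with two nondegenerate maxima, belonging to
every Gevrey class of order greater than one, for which $\phi_\ep$ has no limit.
\end{itemize}
\end{proposition}
\begin{example}
Let $V$ be analytic and even, with maxima at points $\pm x_i$. The local
expansions at $x_i$ and $-x_i$ agree to all orders, although for $P\neq0$ the
reflection is not a symmetry of \eqref{HJB}. No finite order criterion separates these
wells, but THEOREM applies.

It also applies to the time periodic Hamiltonians $\frac12(p+P)^2+V(x+\om t)$
with $V$ analytic, since their periodic viscous solution is
$\phi_\ep(x+\om t)$, where $\phi_\ep$ solves \eqref{HJB} with $P+\om$ in place
of $P$. In particular, in the Example of \cite{GS} with analytic $V$ the limit
exists without any condition on the curvatures.
\end{example}

For analytic $V$ there are finitely many wells $x_i\in\T$, and $U$ vanishes at
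$x_i$ to order $2n_i-2$ with $n_i\ge2$. Let $n_*=\max n_i$ and let $N$ be a
common multiple of the $n_i$. We will often regard $E$ in \eqref{lin} as a free
parameter, writing
\begin{equation}\label{scale}
k=\tau^N,\qquad E=\mu k^{2/n_*}=\mu\tau^{2N/n_*}.
\end{equation}
The value of $\mu$ that corresponds to $E(k)$ is denoted by $\mub(k)$.

The {\em transfer matrix} $T(x,x')=T(x,x';k,\mu)$ sends the Cauchy data
$\vec w=(w,w')^t$ at $x'$ of a solution of \eqref{lin} to its data at $x$. It
is entire in $(\tau,\mu)$, its determinant is one, and
\[\partial_ET(x,0)=-\int_0^xT(x,t)\begin{pmatrix}0&0\\1&0\end{pmatrix}T(t,0)\,dt.\]
Since $T(t,0)T(1,t)=T(t+1,t)$, at $\mu=\mub(k)$ we have
\begin{gather}
\det\bigl(\vec\psi_*(x),\partial_ET(x,0)\vec\psi(0)\bigr)=-\int_0^x\psi\psi_*,
\label{mass}\\
\partial_E\tr T(1,0)=-\int_0^1T_{12}(t+1,t)\,dt,\label{dtrace}\\
T_{12}(t+1,t)=\psi(t)\psi(t+1)\int_t^{t+1}\psi^{-2},\label{T12}
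\end{gather}
where the last formula is obtained by reduction of order.

\section{Derivative bounds and local maxima}\label{sec:bounds}
In this section $E=E(k)$ and $k\ge2$. The first two lemmas hold for $V\in C^2$
with finitely many maxima.
\begin{lemma}\label{bounds}
\begin{itemize}
\item[(a)] $\int\varphi'^2+(k^2U-E)\varphi^2\ge0$ for all
$\varphi\in C^1_c(\R)$.
\item[(b)] If $E<0$ then $k|P|\ge\int_0^1\sqrt{k^2U-E}$.
\item[(c)] If $|P|\le S$ then $0\le E\le Ck$ and $|y|\le k\max\sqrt U$. If
moreover $V$ is analytic, $\mub$ is bounded.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{ric}, the integral in (a) equals $\int(\varphi'-y\varphi)^2$.

If $E<0$, then $y'>0$ at every zero of $y$, so the periodic function $y$ has no
zeros. Dividing \eqref{ric} by $|y|$ and integrating, we get
\[2k|P|=2\int_0^1|y|=\int_0^1\Bigl(|y|+\frac{k^2U-E}{|y|}\Bigr)
\ge2\int_0^1\sqrt{k^2U-E}.\]
This is (b), and it shows that $E\ge0$ for $|P|\le S$. In that case
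$y^2\le k^2U$ at the extrema of $y$. Finally, if $U=O((x-x_i)^{2n-2})$, then (a)
with the test function $\varphi(k^{1/n}(x-x_i))$ gives $E\le Ck^{2/n}$. We can
always take $n=2$, and in the analytic case $n=n_*$.
\end{proof}

The next lemma plays the role of the description of solutions by their local
maxima in \cite{GS}.
\begin{lemma}\label{max}
Let $|P|<S$ and let $u$ be a locally uniform limit of $\phi_\ep+Px$ along a
sequence $\ep\to0$. The interval between two consecutive wells splits into two
intervals, one of which may be empty, with $u'=-\sqrt U$ on the left one and
$u'=\sqrt U$ on the right one. At least one well is a local maximum of $u$.
\end{lemma}
\begin{proof}
By Lemma \ref{bounds}(c) and stability, $u$ is a Lipschitz viscosity solution
of $U-u'^2=0$. Hence $|u'|=\sqrt U$ almost everywhere and, testing with a
constant, $U=0$ at any local maximum of $u$. A continuous function with no
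local maximum inside an interval is nonincreasing up to a minimum point and
nondecreasing afterwards. This gives the first assertion.

As $|\int_0^1u'|=|P|<\int_0^1|u'|$, the periodic function $u'$ takes both
signs. So $u$ has a local maximum, which must be a well.
\end{proof}

\begin{lemma}\label{L1}
Let $V$ be analytic, $P\in\R$ and $\rho_0=\sqrt{k^2U+\max(-E,0)}$. For any
interval $I\subset[0,1]$ and either choice of sign,
\[\int_I|\rho_0\mp y|\le\int_I(\rho_0\mp y)+C\log k.\]
\end{lemma}
\begin{proof}
Let $\rho=\sqrt{\rho_0^2+1}$. Since $U$ has finitely many intervals of
monotonicity and $\max\rho/\min\rho\le Ck$, we have
$\int_0^1|\rho'/\rho|\le C\log k$. On the set where $y>\rho$, equation
\eqref{ric} gives $y'/y\le(\rho^2-y^2)/y\le\rho-y$. Integrating the derivative
of the periodic Lipschitz function $\log\max(y/\rho,1)$, we obtain
\[\int_0^1(y-\rho)_+\le\int_0^1|\rho'/\rho|\le C\log k.\]
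The same bound holds for $-y$, by the change $x\mapsto-x$. Now use
$\rho\le\rho_0+1$ and $|f|=f+2(-f)_+$.
\end{proof}

\begin{proof}[Proof of THEOREM for $|P|\ge S$]
By reflection we may take $P\ge S$. Then $\int_0^1y=kP\ge\int_0^1\rho_0$. This
is clear if $E\ge0$, and it is Lemma \ref{bounds}(b) otherwise. By Lemma
\ref{L1}, $\|y-\rho_0\|_{L^1}\le C\log k$. Define $e\ge0$ by
$\int_0^1\sqrt{U+e}=P$. The function $\rho_0-k\sqrt{U+e}$ has constant sign and
the same integral as $\rho_0-y$. Therefore
$\|y-k\sqrt{U+e}\|_{L^1}\le C\log k$, which is the required estimate with
$\phi_0'=\sqrt{U+e}-P$.
\end{proof}

From here to the end of section \ref{sec:local} we assume that $V$ is analytic
and $|P|<S$. We fix a compact interval $J$ containing the values of $\mub$ and a
bounded open disc $D\subset\C$ containing $J$.

\section{Reduction to a non-oscillation property}\label{sec:reduction}
For a real continuous germ $f$ at $k=+\infty$ let
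\[\|f\|=\limsup_{k\to\infty}|f(k)|^{1/k}.\]
We call $f$ {\em negligible} if $\|f\|=0$, and we denote by $\cR$ the algebra
of germs with $\|f\|<\infty$ modulo the negligible ones. We have
$\|f+g\|\le\max(\|f\|,\|g\|)$ and $\|fg\|\le\|f\|\|g\|$. The algebra $\cR$ is
complete. Indeed, if $\|f_j\|\to0$, choose representatives that vanish for
$k\le j$ and satisfy $|f_j(k)|\le(\|f_j\|+1/j)^k$ everywhere. At each $k$ at
most $k$ of them are nonzero, so their pointwise sum is the sum of the series
in $\cR$.

A {\em monomial} is a function $\fm=e^{ak}k^\af(\log k)^\beta$ with
$a,\af,\beta\in\R$. Monomials are totally ordered by growth. A subalgebra of
$\cR$ is {\em tame} if it contains all the $e^{ak}$ and each of its nonzero
elements is asymptotic to a nonzero constant times a monomial. Such an element
$f$ is invertible in $\cR$, and $\|fg\|=\|f\|\|g\|$ for all $g\in\cR$.

\begin{theorem}\label{field}
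There is a tame field $K\subset\cR$ containing the entries of
$T(x,0;k,\mub(k))$ and $\partial_\mu T(x,0;k,\mub(k))$ for every $x\in\R$.
\end{theorem}

\begin{proof}[Proof of THEOREM assuming Theorem \ref{field}]
By Lemma \ref{bounds}(c), $\psi^{\pm1}$ and $\psi_*^{\pm1}$ are at most $e^{Ck}$
on $[0,2]$. So $T_{12}(1,0)$ is not negligible, by \eqref{T12}. From
\[e^{kP}=T_{11}(1,0)+T_{12}(1,0)\psi'(0)\]
we get $\psi'(0)\in K$, and then $\psi(x),\psi'(x)\in K$ for all $x$. The same
is true of $\psi_*$. Since $\psi(x)$ is not negligible, it is asymptotic to a
multiple of a monomial. Thus for each $x$ there is a number $u(x)$ such that
\begin{equation}\label{pointwise}
\log\psi(x)=ku(x)+O(\log k).
\end{equation}
The functions $\phi_\ep$ are equi-Lipschitz, so they converge uniformly to
$\phi_0=u-Px$.

By Lemma \ref{max}, $[0,1]$ is a finite union of intervals $I$ on which
$u'=\pm\sqrt U$. Applying \eqref{pointwise} at the endpoints of $I$ gives
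$\int_I(k\sqrt U\mp y)=O(\log k)$. As $E\ge0$, Lemma \ref{L1} yields
$\|y-ku'\|_{L^1}\le C\log k$, which is the stated rate.

Finally, $m_\ep([0,x])\in K$ by \eqref{mass}, because the factor relating
$\partial_E$ and $\partial_\mu$ cancels in the quotient. A bounded germ whose
class lies in $K$ has a limit. So the distribution functions of $m_\ep$
converge at every point, and $m_\ep$ converges weakly.
\end{proof}

The field $K$ will be obtained from the next lemma. We use two facts about a
field $K_0$ that is complete for a nontrivial non-archimedean absolute value
(\cite{BGR}, 2.3.3 and 5.2.2). Finite dimensional normed spaces over $K_0$ are
complete. In the algebra $K_0\langle Z\rangle$ of power series whose
coefficients tend to zero, every nonzero element is a unit times a monic
polynomial (Weierstrass preparation).

\begin{lemma}\label{adjoin}
Let $\cL$ be a tame algebra, and let $A_j\in\cL$, $j\ge0$, be not all zero, with
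$\sup\|A_j\|<\infty$. If $\zeta\in\cR$ satisfies $\|\zeta\|<1$ and
$\sum A_j\zeta^j=0$, then $\cL$ and $\zeta$ lie in a closed tame subfield of
$\cR$.
\end{lemma}
\begin{proof}
The fractions of $\cL$ form a tame field. Its closure $K_0$ is a complete
valued field. It is tame, because $\|f-g\|<\|f\|$ implies $f\sim g$ when $g$ is
asymptotic to a multiple of a monomial.

Choose $a>0$ such that $\zeta_1=e^{ak}\zeta$ has norm less than one. Evaluation
at $\zeta_1$ is a homomorphism $K_0\langle Z\rangle\to\cR$ that annihilates the
nonzero series $\sum A_je^{-jak}Z^j$. Hence it annihilates a monic polynomial.
So $K=K_0[\zeta]$ has finite dimension over $K_0$ and is closed.

Let $f\in K$ be nonzero, and let $Q(Z)=\sum B_jZ^j$ be a nonzero polynomial over
$K_0$ with $Q(f)$ negligible. We keep only the terms with $B_j\ne0$. For any
monomial $\fm$ there are a monomial $\fn$ and a nonzero real polynomial $q$ such
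that
\[Q(t\fm)=(q(t)+o(1))\fn,\qquad t\in\R.\]
If $q(t)\ne0$, it follows that $f(k)\ne t\fm(k)$ for all large $k$. Since $f$ is
continuous, $f/\fm$ has a limit in $[-\infty,\infty]$. In particular
$e^{Mk}|f|\to\infty$ for some $M$, as $f$ is not negligible.

Suppose that the limit of $f/\fm$ is zero or infinite for every $\fm$. Then the
ratio of any two of the terms $|B_jf^j|$ tends to zero or infinity. One term
dominates the others, so $Q(f)$ is not negligible, a contradiction. Hence $K$ is
tame. Being a domain of finite dimension over $K_0$, it is a field.
\end{proof}

\section{Complex viscosity}\label{sec:complex}
We now let $\tau$ be complex, with $k=\tau^N$. Given a direction
$\te\in\R/2\pi\Z$ and $\lam_0\in\C^p$, the words {\em near $(\te,\lam_0)$} mean
on a set
\[|\tau|>R,\quad|\arg\tau-\te|<\eta,\quad|\lam-\lam_0|<\eta\]
for some $R,\eta>0$. A function is {\em exponentially small} if it is uniformly
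$O(e^{-\de|k|})$ for some $\de>0$.

A {\em symbol} $f$ on an open set $\Lambda\subset\C^p$ assigns to each
$(\te,\lam_0)$, $\lam_0\in\Lambda$, a bounded holomorphic function near
$(\te,\lam_0)$, given up to an exponentially small holomorphic function. Any
representative is called a {\em determination} at $(\te,\lam_0)$, and we require
that it also be a determination at all nearby points. We allow $p=0$.

The Ramis-Sibuya theorem (\cite{HS}, Chapter XI; see \cite{Ba} for functions
with values in a Banach space), applied to a finite cover of the circle of
directions, reads as follows.
\begin{theorem}\label{RS}
Let $f$ be a symbol and $\lam_0\in\Lambda$. There are holomorphic functions
$a_i$ on a ball around $\lam_0$, with $|a_i|\le CA^i\Gamma(1+i/N)$, such that
near each $(\te,\lam_0)$ every determination has the uniform asymptotic
expansion $\sum_{i\ge0}a_i(\lam)\tau^{-i}$. If all the $a_i$ vanish, these
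determinations are exponentially small.
\end{theorem}
We call $a_0$ the {\em leading coefficient}. Functions holomorphic in
$(1/\tau,\lam)$ near $\{0\}\times\Lambda$ are symbols. It is immediate from the
definition that symbols are stable under sums, products, exponentials,
derivatives and path integrals in the parameters, inversion if $a_0$ has no
zeros, and substitution for $\lam$ of a symbol whose leading coefficient lies in
$\Lambda$. We need two more rules.
\begin{itemize}
\item[(S1)] If the determinations are only known to be $O(\log|k|)$, they are
bounded. To see this, apply Theorem \ref{RS} to $f/\tau$, whose leading
coefficient is zero.
\item[(S2)] If $p=1$ and $a_0$ has a simple zero at $\lam_0$, each determination
at $(\te,\lam_0)$ has a unique zero $g(\tau)$ close to $\lam_0$, by Rouch\'e's
theorem, and $|f(\tau,\lam)|\ge c|\lam-g(\tau)|$. This inequality shows that the
functions $g$ define a symbol.
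\end{itemize}

For $|\arg k|<\pi$ we take for $\tau$ the principal root, so that the direction
$\te_*=\pi/2N$ corresponds to $\arg k=\pi/2$. Let $\Ga_\eta$ be the ray
$\arg k=\pi/2-\eta$. Denote by $\cE$ the algebra of finite sums of terms
\begin{equation}\label{term}
e^{ak}k^{\nu}(\log k)^lf,\qquad a\in\R,\quad l=0,1,2,\dots,
\end{equation}
where $\nu$ and $f$ are determinations at $\te_*$ of symbols without parameters
and the leading coefficient of $\nu$ is real.

\begin{lemma}\label{dichotomy}
An element $G\in\cE$ is either exponentially small near $\te_*$, or there are a
monomial $\fm$ and $C\in\C\setminus\{0\}$ such that $G\sim C\fm$ along
$\Ga_\eta$ for every small $\eta>0$.
\end{lemma}
\begin{proof}
Write $\nu=\af+\nu_1/\tau$, with $\af\in\R$ and $\nu_1$ a symbol, and put
$\lam=\tau^{-1}\log k$. The term \eqref{term} equals
$e^{ak}k^{\af+l/N}\lam^le^{\nu_1\lam}f$. Group the terms according to $a$ and to
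the class of $\af$ modulo $\frac1N\Z$. Each group has the form
\[e^{ak}k^{\af}F(\tau,\tau^{-1}\log k),\]
where $F$ is a determination at $(\te_*,0)$ of a symbol. Let
$\sum a_{ij}\tau^{-i}\lam^j$ be its expansion.

If all the $a_{ij}$ vanish, $F$ is exponentially small, and so is the group in a
thinner sector around $\te_*$. Otherwise let $p$ be the least value of $i+j$
with $a_{ij}\ne0$, and among these pairs take the one with the largest $j$. The
group is then asymptotic to $a_{ij}e^{ak}k^{\af-p/N}(\log k)^j$.

Different groups give different monomials. Since
$|e^{ak}|=e^{a|k|\sin\eta}$ on $\Ga_\eta$, their moduli are ordered there as on
the real axis, and for small $\eta$ they dominate the exponentially small
groups.
\end{proof}

Let $\cL$ be the set of real germs $F$ at $k=+\infty$ with the following
properties.
\begin{itemize}
\item[(L1)] For each $\eta>0$, $F$ extends holomorphically to
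$|\arg k|\le\pi/2-\eta$, $|k|\ge R_\eta$, and is $O(e^{C_\eta|k|})$ there.
\item[(L2)] For each $M\ge0$ there is $G\in\cE$ such that $F-G=O(|e^{-Mk}|)$
along $\Ga_\eta$ for every small $\eta>0$.
\end{itemize}
Taking $M=0$ in (L2) we find $A\ge0$ such that $F$, and hence each $G$, is
$O(|e^{Ak}|)$ along $\Ga_\eta$ for small $\eta$. It follows that $\cL$ is an
algebra.

\begin{proposition}\label{tame}
The image of $\cL$ in $\cR$ is tame.
\end{proposition}
\begin{proof}
We recall the theorems of Phragm\'en and Lindel\"of (\cite{T}, 5.61--5.64). A
holomorphic function of exponential type in a truncated sector of opening less
than $\pi$ is bounded if it is bounded on the boundary. If it also has limits
along the two boundary rays, these are equal and it converges uniformly in the
sector.

Let $F\in\cL$ be non-negligible. Choose $M\ge0$ with $e^{Mk}F$ unbounded on the
real axis, take $G$ from (L2), and fix a small $\eta$. Since
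$F(\bar k)=\overline{F(k)}$, the function $e^{Mk}F$ must be unbounded on
$\Ga_\eta$, and so is $e^{Mk}G$. By Lemma \ref{dichotomy}, $G\sim C\fm$ on
$\Ga_\eta$ with $e^{-Mk}=o(\fm)$. Therefore $F/\fm$ tends to $C$ along
$\Ga_\eta$ and to $\bar C$ along the conjugate ray. Hence $C$ is real and
$F\sim C\fm$ on the real axis.
\end{proof}

\section{Transfer matrices}\label{sec:transfer}
Here $\tau$ is complex and large, $\mu\in D$, and $E$ is given by
\eqref{scale}. In particular $|E|\le C|k|$. Let $s$ be a holomorphic square root
of $U$ and $\xi$ a primitive of $ks$. Where $s\ne0$, the substitution
$y=ks(\chi-1)$ turns \eqref{ric} into
\begin{equation}\label{chi}
\frac{d\chi}{d\xi}=2\chi+\Phi,\qquad
\Phi=-\chi^2+\frac{s'}{ks^2}(1-\chi)-\frac E{k^2s^2}.
\end{equation}
Let $q=|s'/ks^2|+|E/k^2s^2|$.
\begin{lemma}\label{segment}
Let $[\xi_0,\xi_*]$ be a segment along which $x$ is a holomorphic function of
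$\xi$ and $q\le\bar q$, where $0<\bar q\le1/16$.
\begin{itemize}
\item[(a)] If $|\arg(\xi_*-\xi_0)|\le\pi/3$, the solution of \eqref{chi} with
$\chi(\xi_*)=0$ exists on the segment and $|\chi|\le2\bar q$.
\item[(b)] If $\xi_*-\xi_0=\ell>0$, two solutions bounded by $1/8$ on the
segment differ at $\xi_0$ by at most $e^{-\ell}$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) we have $\chi(\xi)=-\int_\xi^{\xi_*}e^{2(\xi-\xi')}\Phi\,d\xi'$, and the
kernel has $L^1$ norm at most one. As long as $|\chi|\le2\bar q$ we have
$|\Phi|\le\bar q+6\bar q^2<2\bar q$, so this bound is never reached. In (b) the
difference $\de$ satisfies $d\de/d\xi=(2-\chi_1-\chi_2-s'/ks^2)\de$, and the
coefficient has real part greater than one.
\end{proof}

\begin{lemma}\label{regular}
Let $s$ be holomorphic and nonzero on an open set $X\subset\C$. Near every
$(\te,x_0,\mu_0)$ with $(x_0,\mu_0)\in X\times D$, equation \eqref{ric} has a
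solution $y=-ks+v$ with $v$ bounded and holomorphic. All such $v$ are
determinations of one symbol $v_s$ on $X\times D$, and
\begin{equation}\label{v}
v_s=-\frac{s'}{2s}+\frac E{2ks}+O(1/k).
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi=k\int_{x_0}^xs$, which is a coordinate on $|\xi|\le2r|k|$ for a small
$r$. There $q=O(1/k)$. Apply Lemma \ref{segment}(a) with $\xi_*=rke^{-iN\te}$
and $|\xi_0|<r|k|/4$. For $\arg\tau$ close to $\te$ this gives a solution with
$v=ks\chi$ bounded, and it is holomorphic in all variables.

Any $x$ close to $x_0$ is the left end of a horizontal segment of length $c|k|$
that stays in a prescribed neighborhood of $x_0$. By Lemma \ref{segment}(b),
two solutions with bounded $v$ differ by an exponentially small function.
Finally $2ksv=v'+v^2-ks'+E$, and $v'$ is bounded by Cauchy's estimate.
\end{proof}

Next we consider a well, which we place at $x=0$, of order $2n-2$. Let $s$ be
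the holomorphic square root of $U$ that is positive for small $x>0$. Define a
real analytic coordinate $z$, with $z'(0)>0$, by $z^n=\int_0^xs$, and choose
$r>0$ so that it is valid on a neighborhood of $|z|^n\le20r$. Put
$\si=\tau^{N/n}$, so that $\si^n=k$ and $|E|\le C|\si|^2$.

For $\om^{2n}=1$ we use \eqref{chi} with the square root $s_\om=\om^ns$ and with
\[\xi=k\int_0^xs_\om=(\si z/\om)^n.\]
On $|\arg\xi|\le3\pi/4$, $1\le|\xi|\le20r|k|$ we invert this relation by
$z=\om\xi^{1/n}/\si$, with the principal root. There
\[q\le C|\xi|^{-1}+C|\xi|^{-(2n-2)/n}\le C/|\xi|.\]
For a large constant $R$ let
\[\Om=\{\xi:|\arg(\xi-R)|\le3\pi/4,\ |\xi|\le r|k|\},\]
with the vertex $R$ included. Note that $|\xi|\ge R/\sqrt2$ on $\Om$.

Given $\te$, let $|\arg\tau-\te|<1/20N$ and $\xi_*=20rke^{-iN\te}$. For
$\xi\in\Om$ we have $|\arg(\xi_*-\xi)|<\pi/8$. The segment $[\xi,\xi_*]$ lies in
the sector $|\arg|\le3\pi/4$, at distance at least $|\xi|\sin(\pi/8)$ from the
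origin. By Lemma \ref{segment}(a), if $R$ is large, the solution $\chi_\te$ that
vanishes at $\xi_*$ satisfies
\begin{equation}\label{chibound}
|\chi_\te|\le C/|\xi|\le1/8\quad\text{on }\Om.
\end{equation}
By Lemma \ref{segment}(b), whenever both are defined,
\begin{equation}\label{chidiff}
|\chi_\te-\chi_{\te'}|\le e^{-r|k|/2}\quad
\text{for }\xi\in\Om,\ |\xi|\le r|k|/2.
\end{equation}
Let $w_\om$ be the solution of \eqref{lin}, holomorphic in the whole coordinate
disc, that is given on $\Om$ by
\begin{equation}\label{w}
w_\om=\exp\Bigl(-\xi+\int_R^\xi\chi_\te\,d\xi\Bigr).
\end{equation}
Its dependence on the direction $\te$ is left implicit.

\begin{lemma}\label{well}
\begin{itemize}
\item[(a)] As $\te$ varies, $w_\om(0)$ and $\si^{-1}w_\om'(0)$ define symbols
on $D$.
\item[(b)] Let $0<|z(x)|^n<r/2$, and suppose that
$|\arg(\si z(x)/\om)|\le\pi/2n$ when $\arg\tau=\te_0$. Then near each
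$(\te_0,\mu_0)$
\[w_\om(x)=e^{-\xi(x)}k^\nu e^g,\qquad
\nu=\frac1{2\pi in}\oint v_{s_\om}\,dx,\]
where $g$ is a determination of a symbol on $D$ and the integral is taken once
around the well. The leading coefficient of $\nu$ is real for real $\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{chidiff} the values $\chi_\te(R)$ define a symbol. The function
$\Psi(X)=w_\om(X/\si)$ solves
\begin{equation}\label{inner}
\Psi''=\bigl(\si^{2n-2}U(X/\si)-E\si^{-2}\bigr)\Psi.
\end{equation}
For bounded $X$ the coefficient is holomorphic in $(X,1/\tau,\mu)$, including at
$1/\tau=0$. So is the point $X_R$ at which $\xi=R$. The Cauchy data
\[\Psi(X_R)=e^{-R},\qquad
\Psi'(X_R)=e^{-R}\si^{n-1}s_\om(X_R/\si)(\chi_\te(R)-1)\]
are symbols, and therefore so are $\Psi(0)$ and $\Psi'(0)$.

(b) For $\te\in\R$ define $x_\te$ by $z(x_\te)=z(x)e^{-iN(\te-\te_0)/n}$. For
$\arg\tau$ close to $\te$, a fixed neighborhood of $x_\te$ corresponds to points
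of $\Om$ with $c|k|\le|\xi|\le r|k|/2$. By \eqref{chibound} and Lemma
\ref{regular}, $ks_\om\chi_\te$ is a determination of $v_{s_\om}$ there. Near the
direction $\te$ put
\[I_\te=\int_R^{\xi(x_\te)}\chi_\te\,d\xi+\int_{x_\te}^xv_{s_\om}\,dx.\]
The first path is a segment, and the second is $\te'\mapsto x_{\te'}$ with $\te'$
going from $\te$ to $\te_0$.

By \eqref{chibound}, $I_\te=O(\log|k|)$. By \eqref{chidiff} and
$\chi_\te\,d\xi=ks_\om\chi_\te\,dx$, the difference $I_\te-I_{\te'}$ is
exponentially small for $\te'$ close to $\te$. When $\te$ increases by $2\pi$,
the first integral is unchanged and the second path acquires $N/n$ positive
turns, so $I_\te$ increases by $2\pi iN\nu$. The same is true of $\nu\log k$, if
we take the logarithm with imaginary part close to $N\te$. By (S1), the
functions $I_\te-\nu\log k$ define a symbol $g$. Taking $\te=\te_0$ in
\eqref{w} gives the formula.

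Finally, $E/k$ tends to $\mu$ or to $0$, and the residues of $s'/s$ and
$1/s_\om$ are real. The last assertion follows from \eqref{v}.
\end{proof}

\begin{proposition}\label{transfer}
Let $x,x'\in\R$ and $\mu_0\in J$. Near $(\te_*,\mu_0)$ the entries of $T(x,x')$
are finite sums of terms $e^{ak}k^\nu f$, where $a\in\R$, $\nu$ and $f$ are
determinations of symbols on $D$, and the leading coefficient of $\nu$ is real
at $\mu_0$.
\end{proposition}
\begin{proof}
Matrices of this form with determinant one make up a group. By compactness it
suffices to treat $T(x_0,x)$ for $x$ close to a given $x_0\in\R$. If $w_1,w_2$
are independent solutions that do not vanish at $x$, and $y_j=w_j'/w_j$, then
\[T(x_0,x)=\begin{pmatrix}w_1(x_0)&w_2(x_0)\\w_1'(x_0)&w_2'(x_0)\end{pmatrix}
\begin{pmatrix}w_1(x)&0\\0&w_2(x)\end{pmatrix}^{-1}
\begin{pmatrix}1&1\\y_1(x)&y_2(x)\end{pmatrix}^{-1}.\]

If $U(x_0)>0$, take the solutions $\exp\int_{x_0}^x(\mp ks+v_{\pm s})$ given by
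Lemma \ref{regular}. If $x_0=0$ is a well, take $w_\om$ with $\om=1,e^{i\pi/n}$
for $x>0$, and with $\om=-1,-e^{i\pi/n}$ for $x<0$. In the direction $\te_*$ we
have $\arg(\si z(x)/\om)=\pm\pi/2n$, so Lemma \ref{well} applies, and
$\xi(x)/k$ is real.

In both cases the first two factors have entries of the required form. The two
solutions correspond to opposite square roots of $U$. So $y_1(x)/k$ and
$y_2(x)/k$ are determinations of symbols with opposite nonzero leading
coefficients, and the third factor has the required form as well.
\end{proof}

\section{Localization at a local maximum}\label{sec:local}
For each well $x_i$, Lemma \ref{well}(a) shows that the Wronskian
\[W_i=\si^{-1}(w_1w_{-1}'-w_1'w_{-1})\]
of the solutions \eqref{w} with $\om=\pm1$ is a symbol on $D$. For real $k$ we
use $\te=0$. Then $w_1$ decays to the right of the well and $w_{-1}$ to the left.

\begin{lemma}\label{wronskian}
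There is $\de>0$ such that $\min_i|W_i(k,\mub(k))|=O(e^{-\de k})$ as
$k\to+\infty$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $k\to\infty$ along which
$\liminf k^{-1}\log|W_i|\ge0$ for all $i$. Passing to a subsequence,
$k^{-1}\log\psi$ converges locally uniformly to a function $u$. By Lemma
\ref{max}, $u$ has a local maximum at a well $x_i$. Fix a small $d>0$. Then
$\psi(x_i\pm d)\le e^{o(k)}\psi(x_i)$.

By \eqref{chibound} and \eqref{w}, $w_{\pm1}$ and $w_{\pm1}'$ are exponentially
small at $x_i\pm d$. Also $|\psi'|\le Ck\psi$. Evaluate the constant
$\psi w_{\pm1}'-\psi'w_{\pm1}$ at $x_i\pm d$ and divide by $\psi(x_i)$. We find
that both numbers
\[r_\pm=w_{\pm1}'(x_i)-y(x_i)w_{\pm1}(x_i)\]
are exponentially small along the subsequence. Since $w_{\pm1}(x_i)$ are
bounded, the same holds for $\si W_i=w_1(x_i)r_--w_{-1}(x_i)r_+$, a
contradiction.
\end{proof}

\begin{proposition}\label{symbol}
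There is a symbol $\mut$ without parameters such that $\mub(k)-\mut$ is
exponentially small as $k\to+\infty$.
\end{proposition}
\begin{proof}
We first show that the real zeros of the leading coefficient $W^0$ of $W_i$ are
simple. Place the well at $0$. By \eqref{inner} and Lemma \ref{well}(a),
$w_{\pm1}(X/\si)$ converge as $k\to+\infty$ to nonzero solutions
$\Psi_\pm(X,\mu)$, holomorphic in $\mu$, of
\[\Psi''=(\kappa X^{2n-2}-e)\Psi.\]
Here $\kappa>0$, and $e=\mu$ if $n=n_*$, while $e=0$ if $n<n_*$. By
\eqref{chibound} and \eqref{w}, $\Psi_\pm$ and $\Psi_\pm'$ are $O(e^{-c|X|^n})$
as $X\to\pm\infty$, uniformly in $\mu\in D$. By Cauchy's estimate their
derivatives in $\mu$ decay in the same way.

We have $W^0=\Psi_+\Psi_-'-\Psi_+'\Psi_-$. At a real zero of $W^0$, both
$\Psi_\pm$ are nonzero multiples of one real eigenfunction. This forces $e>0$,
so $n=n_*$. Differentiating the equation in $\mu$ and integrating on the two
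half lines gives
\[\partial_\mu W^0=-\int_\R\Psi_+\Psi_-\,dX\ne0.\]

So the leading coefficients of the $W_i$ have finitely many zeros in $J$, and
(S2) associates a symbol with each of them. Outside a neighborhood of these
zeros in $J$, the $W_i$ are bounded away from zero for large $k$. By Lemma
\ref{wronskian}, for every large $k$ the number $\mub(k)$ is within
$Ce^{-\de k}$ of one of these finitely many symbols. By Theorem \ref{RS}, two
distinct symbols differ by at least $ck^{-C}$. As $\mub$ is continuous, the same
symbol serves for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
Let $\sum a_i\tau^{-i}$ be the expansion of $\mut$. It is also the expansion of
$\mub$, so the $a_i$ are real and $a_0\in J$. By Theorem \ref{RS} there is $b>0$
such that
\[B(t)=\sum_{i\ge1}\frac{a_i\,t^{i/N-1}}{\Gamma(i/N)}\]
converges for $0<|t|<2b$ on the Riemann surface of $t^{1/N}$. Define the entire
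function
\[\muh(k)=a_0+\int_0^be^{-kt}B(t)\,dt.\]
It is real for real $k$ and tends to $a_0$ as $\operatorname{Re}k\to+\infty$.

Integrating along $\arg t=-N\te$, the functions
\[a_0+\int_0^{\frac b2e^{-iN\te}}e^{-kt}B(t)\,dt,\qquad
-\int_0^{\frac b2e^{-iN\te}}e^{-kt}B(b+t)\,dt\]
define two symbols, because a small change of $\te$ adds an integral over a
short arc of $|t|=b/2$. By Watson's lemma the first has the same expansion as
$\mut$, so it is $\mut$. Call the second $h$. Taking $\te=0$ and using
Proposition \ref{symbol}, we see that
\[\zeta=\mub-\muh\quad\text{satisfies}\quad\|\zeta\|<1.\]
Near $\te_*$, replace the path $[0,b]$ by the polygon through $0$, $-ib/2$,
$b-ib/2$, $b$. The middle side gives an exponentially small contribution, so for
suitable determinations
\begin{equation}\label{muhat}
\muh=\mut+e^{-bk}h\quad\text{near }\te_*.
\end{equation}

We claim that the entries of
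\[T_j(x)=\frac1{j!}\partial_\mu^jT(x,0;k,\muh(k))\]
belong to $\cL$. Gronwall's inequality for $(w,w'/k)$ gives
$|T(x,0)|\le e^{C|k|}$ for $\mu\in D$ and $|k|$ large. With Cauchy's estimates,
this proves (L1) and shows that the entries of $T_j(x)$ have norm at most $e^C$
in $\cR$, for all $j$.

By Proposition \ref{transfer} there is $A$ such that $T(x,0)=O(|e^{Ak}|)$ along
$\Ga_\eta$, for every small $\eta$ and uniformly for $\mu$ close to $a_0$.
Taylor's formula and \eqref{muhat} give, for any $L$,
\[T_j(x)=\sum_{l<L}\frac{e^{-lbk}h^l}{j!\,l!}\,
\partial_\mu^{j+l}T(x,0;k,\mut)+O(|e^{(A-Lb)k}|)\quad\text{along }\Ga_\eta.\]
Differentiating the terms of Proposition \ref{transfer} in $\mu$ and
substituting $\mut$ produces terms of the form \eqref{term}. So the entries of
the sum belong to $\cE$, and (L2) holds. This proves the claim.

On the real axis, the Taylor remainders of order $L$ of $T(x,0)$ and
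$\partial_\mu T(x,0)$, between $\muh$ and $\mub$, are $O(e^{Ck}|\zeta|^L)$.
Hence in $\cR$
\begin{equation}\label{series}
T(x,0;k,\mub)=\sum_{j\ge0}T_j(x)\zeta^j,\qquad
\partial_\mu T(x,0;k,\mub)=\sum_{j\ge1}jT_j(x)\zeta^{j-1}.
\end{equation}
The matrix $T(1,0;k,\mub)$ has determinant one and the eigenvalue $e^{kP}$.
Therefore $\sum A_j\zeta^j=0$, where
\[A_0=\tr T_0(1)-2\cosh kP,\qquad A_j=\tr T_j(1)\quad(j\ge1).\]
The $A_j$ are not all negligible, because
$|\partial_\mu\tr T(1,0;k,\mub)|\ge e^{-Ck}$ by \eqref{dtrace} and
\eqref{T12}. Proposition \ref{tame} and Lemma \ref{adjoin} give a closed tame
field $K$ containing $\zeta$ and the image of $\cL$. Being closed, it contains
the sums \eqref{series}.
\end{proof}
By the reduction in section \ref{sec:reduction}, this completes the proof of
THEOREM.

\section{Sharpness}\label{sec:sharp}
\begin{proof}[Proof of Proposition \ref{sharp}(a)]
Here $U=\sin^4\pi x$ has a single well, with $n=n_*=3$. By symmetry and Lemma
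\ref{max}, $\phi_0(x)=-\int_0^x\sqrt U$ on $[0,1/2]$. Take $\om=1$ and $\te=0$,
so that $\xi=-k\phi_0$ for small $x>0$, and let $x_R$ be the point where
$\xi=R$. Harnack's inequality for \eqref{inner} shows that
$\psi(x_R)/w_1(x_R)$ lies between two positive constants.

In the identity $(\psi/w_1)'=(\psi'w_1-\psi w_1')/w_1^2$, the numerator is
constant. Evaluating it at $2d$, its modulus is at most $e^{-2\xi(2d)+o(k)}$. On
$[x_R,d]$ the denominator is at least $e^{-2\xi(d)+o(k)}$, by \eqref{chibound}
and \eqref{w}. Hence $\log\psi(d)=\log w_1(d)+O(1)$. By \eqref{v} the leading
coefficient of $\nu$ is $-1/3$, and Lemma \ref{well}(b) gives
$\log\psi(d)=k\phi_0(d)-\frac13\log k+O(1)$. Now divide by $k=1/2\ep$.
\end{proof}

For (b) we make two wells win alternately, as in \cite{LTY}. The perturbations
we use vanish near the wells, and exploit the instability of tunneling found in
\cite{JMS}.
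\begin{proof}[Proof of Proposition \ref{sharp}(b)]
Let $U_0=\sin^22\pi x$ and $2\ga=\int_{3/16}^{5/16}\sqrt{U_0}$. For $j\ge1$ take
an even, nonzero function $g_j:\T\to[0,1]$ supported in
$2^{-j-4}<|x|<2^{-j-3}$, such that
\[|g_j|_s:=\sup_l\,(l!)^{-s}\|g_j^{(l)}\|_{L^\infty}<\infty
\quad\text{for all }s>1\]
(\cite{Ho}, Theorem 1.3.5). Put $U_j(x)=U_{j-1}(x)+t_jg_j(x-j/2)$, with
$0<\sqrt{t_j}\le2^{-j}\ga$, and let $\phi^j_\ep$ be the solution for
$V=-U_j/2$. We claim that
\begin{equation}\label{alternate}
\liminf_{\ep\to0}\,(-1)^j\phi^j_\ep(1/2)\ge\ga.
\end{equation}
We give the argument for even $j$. For odd $j$, translate by $1/2$.

Let $u$ be a limit of $\phi_\ep^j$ along a sequence. It is even. Suppose that
$u'=-\sqrt{U_j}$ on all of $(0,3/16)$. Take a smooth cutoff $\varphi$ supported
in $(-3/16,3/16)$ and equal to one on $[-1/8,1/8]$. Lemma \ref{bounds}(a),
applied to the translate of $\varphi\psi$ by $1/2$, and equation \eqref{lin}
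give
\[0\le\int\varphi'^2\psi^2
+k^2\int\bigl(U_j(x+\tfrac12)-U_j(x)\bigr)\varphi^2\psi^2.\]
On $|x|<2^{-j-3}$ the total integrand is $-k^2t_jg_j\psi^2$. Since
$\psi=e^{ku+o(k)}$ and $u$ is strictly decreasing in $|x|$, this region outweighs
the rest for large $k$, which is a contradiction. By Lemma \ref{max},
$u'=\sqrt{U_j}$ on $(3/16,1/2)$, and so
\[u(1/2)\ge\int_{3/16}^{1/2}\sqrt{U_0}-\int_0^{3/16}\sqrt{U_0}
-\sum_{i\le j}\sqrt{t_i}\ge\ga.\]
This proves \eqref{alternate}.

Now choose the $t_j$ inductively, with $t_j|g_j|_{1+1/j}\le2^{-j}$. Once $t_j$ is
fixed, pick $\ep_j<1/j$ with $(-1)^j\phi^j_{\ep_j}(1/2)>\ga/2$. By continuous
dependence on the potential, we may require the later $t_i$ to be so small that
this inequality persists for $U=\lim U_i$. The function $U$ belongs to every
Gevrey class of order $s>1$. It vanishes only at $0$ and $1/2$, where it has the
same Taylor series as $U_0$. For $V=-U/2$ we have
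$(-1)^j\phi_{\ep_j}(1/2)>\ga/2$ for all $j$, so $\phi_\ep$ has no limit.
\end{proof}

\end{document}
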